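\documentclass[10pt,reqno]{amsart}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\Lambda_{\mathrm{plane}}}
\newcommand{\Lb}{\Lambda_{\mathrm{ball}}}
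\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tr}{tr}

\title{Minimizing clusters asymptotic to cones with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cone realization problem asks which area-minimizing hypercones are blowdowns of locally minimizing $(1,2)$-clusters. Neumayer, Novack \& Skorobogatova realized the cones that satisfy an energy inequality and either have an isolated singularity or are cylindrical. We extend their criterion to hypercones with arbitrary singular sets, and prove three results that carry no energy hypothesis.

First, every area-minimizing hypercone is realized once the surface tension of the exterior interface is below a threshold determined by its densities. Second, for equal surface tensions, every singular area-minimizing hypercone $C\subset\R^k$ occurs as a singularity of a realized cone: in each sufficiently large dimension $N$ there is a locally minimizing $(1,2)$-cluster whose unique blowdown has $C\times\R^{N-k}$ as a tangent cone. Third, again for equal tensions, we realize an explicit infinite family of non-cylindrical quartic cones.
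\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
In the multiple bubble problem one encloses finitely many regions of given volumes with the least total area; see \cite{Alm,MN} and the references there. Alama, Bronsard \& Vriend \cite{ABV} proposed a version in which several chambers have infinite volume. Some interfaces then reach infinity, and one can ask what they look like there.

A \emph{$(1,2)$-cluster} is a partition $\X=(\X(1),\X(2),\X(3))$ of $\R^{n+1}$ into sets of locally finite perimeter, the first of finite positive volume and the other two of infinite volume. For $\sigma\in(0,1]$ put
\[
\Pcal_\sigma(\X;U)=\Big(1-\frac\sigma2\Big)P(\X(1);U)+\frac\sigma2\Big(P(\X(2);U)+P(\X(3);U)\Big).
\]
This gives weight $\sigma$ to the \emph{exterior interface} $\partial\X(2)\cap\partial\X(3)$ and weight $1$ to the other two interfaces, so $\Pcal_1$ is the usual cluster perimeter. The cluster is \emph{locally minimizing at tension $\sigma$} if $\Pcal_\sigma(\X;B)\le\Pcal_\sigma(\X';B)$ for each ball $B$ and each $\X'$ that has the same chamber volumes and agrees with $\X$ outside a compact subset of $B$.

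We say that an area-minimizing hypercone $C=\partial F$ is \emph{realized at tension $\sigma$} if there is such a cluster with $\X(1)$ bounded, $|\X(1)|=1$, and
\[
r^{-1}\X(2)\to F\quad\text{in $L^1_{\rm loc}$ as $r\to\infty$.}
\]
Thus $C$ is the unique blowdown of the exterior interface. \emph{When no tension is mentioned, $\sigma=1$.}

Hyperplanes are realized at every tension by lens clusters, and Bronsard \& Novack \cite{BN} proved that the standard lens is the only locally minimizing $(1,2)$-cluster when $n+1\le7$. Other minimizers were found by Bronsard, Neumayer, Novack \& Skorobogatova \cite{BNNS} for $8\le n+1\le 2700$ and by Novaga, Paolini \& Tortorelli \cite{NPT} for $n+1=8$, but their blowdowns were not identified. This led to the \emph{cone realization problem} \cite[Question 1.2]{NNS}.

\begin{question}\label{q}
Is every area-minimizing hypercone realized?
\end{question}

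The closest work to ours is that of Neumayer, Novack \& Skorobogatova \cite{NNS}. Let
\[
\Lambda_C=\inf\big\{P(E)-\Hcal^n(C\cap E^{(1)}): E\text{ bounded},\ |E|=1\big\},
\]
and let $\Lp(n+1)$ be its value for a hyperplane. Call $C$ \emph{cylindrical} if it is the product of a cone having an isolated singularity with $\R^l$; we allow $l=0$. By \cite[Theorem 1.3]{NNS}, a cylindrical cone with $\Lambda_C<\Lp(n+1)$ is realized. The exterior interface lies between two leaves of the Hardt--Simon foliation, which gives a rate of decay. The inequality is verified in \cite{NNS} for the Simons cones
\[
C_{p,p}=\{(x,y)\in\R^{p+1}\times\R^{p+1}:|x|=|y|\},\qquad p\ge3,
\]
and for $C_{3,3}\times\R$.

The cylindrical hypothesis is essential to that argument, because it makes every piece of $\X(1)$ that runs away from the axis of the cone converge to a lens or a ball. Many non-cylindrical minimizing cones are now known, through work of Riedler \cite{Rie} and Cui \cite{Cui}. On such a cone the finite chamber can run away along a singular ray. It then sees a different singular cone, for which neither the optimal cluster nor its energy is known. This is the situation we address.

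\subsection{Main results}
Let $C=\partial F\subset\R^{n+1}$ be any singular area-minimizing hypercone, and let $V_C=\{v:F+v=F\}$ be its spine. By a theorem of Wang \cite{Wang}, which extends that of Hardt \& Simon \cite{HS}, the complement of $C$ is foliated by smooth area-minimizing hypersurfaces. Fix such a foliation as in Section \ref{s:fol}, and let $\xi$ be its unit normal. Define
\begin{equation}\label{e:F}
\Fcal(E)=\int_{\partial^*E}\Big(1-\frac12|\xi\cdot\nu_E|\Big)\,d\Hcal^n,\qquad
\Lambda_C^\infty=\liminf_{\dist(x,V_C)\to\infty}\ \inf_{E\subset B_1(x),\,|E|>0}\frac{\Fcal(E)}{|E|^{n/(n+1)}}.
\end{equation}
The constant $\Lambda_C^\infty$ plays the role that the local Yamabe constant plays on stratified spaces \cite{ACM}. Our first result extends \cite[Theorem 1.3]{NNS} to all cones.

\begin{theorem}\label{t:criterion}
Let $C\subset\R^{n+1}$ be any singular area-minimizing hypercone. If $\Lambda_C<\Lambda_C^\infty$, then $C$ is realized by a cluster whose exterior interface lies between two leaves of the foliation. If $C$ is cylindrical, then $\Lambda_C^\infty=\Lp(n+1)$.
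\end{theorem}

The remaining results have no energy hypothesis. Write $\Theta(C,x)$ for the density of $C$ at $x$, and set
\[
\Theta(C)=\Theta(C,0),\qquad \Theta'(C)=\sup_{x\in C\setminus V_C}\Theta(C,x).
\]
The density is upper semicontinuous and equals $\Theta(C)$ only on $V_C$, so $\Theta'(C)<\Theta(C)$ for every singular $C$. The next theorem therefore answers Question \ref{q} for all cones when the exterior tension is small.

\begin{theorem}\label{t:tension}
There is $c(n)>0$ such that every singular area-minimizing hypercone $C\subset\R^{n+1}$ is realized at every tension
\[
0<\sigma<c(n)\big(\Theta(C)-\Theta'(C)\big)^4,
\]
by a cluster whose exterior interface lies between two leaves of the foliation.
\end{theorem}

We return to equal tensions. A \emph{Clifford system} on $\R^N$ is a family of symmetric matrices $S_1,\dots,S_k$ with $S_aS_b+S_bS_a=2\delta_{ab}I$. One exists whenever $2^k$ divides $N$. If $N\ge4k+10$ and $C\subset\R^k$, we call
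\begin{equation}\label{e:Q}
\widehat C=Q^{-1}(C)\subset\R^N,\qquad Q(x)=(S_1x\cdot x,\dots,S_kx\cdot x),
\end{equation}
a \emph{Clifford pullback} of $C$. We will see in Section \ref{s:pull} that if $C$ is a singular area-minimizing hypercone, then so is $\widehat C$, and $\widehat C$ is not cylindrical.

\begin{theorem}\label{t:universal}
For each $k$ there is $J=J(k)$ with the following property. Let $C=C_0\subset\R^k$ be any singular area-minimizing hypercone, and for $1\le j\le J$ let $C_j\subset\R^{N_j}$ be a Clifford pullback of $C_{j-1}$. Then for every sufficiently large $N$, at least one of the cones
\[
C_j\times\R^{N-N_j},\qquad 1\le j\le J,
\]
is realized. In particular, for every sufficiently large $N$ there is a locally minimizing $(1,2)$-cluster in $\R^N$ whose unique blowdown is non-cylindrical and has a rotation of $C\times\R^{N-k}$ as a tangent cone.
\end{theorem}

So, up to Euclidean factors, realized cones exhibit every singularity that an area-minimizing hypersurface can have. For the Simons cones with $p\geq 4$ one pullback suffices, and no Euclidean factor is needed.

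\begin{theorem}\label{t:quartic}
Let $p\ge4$. For all sufficiently large $N$ and every Clifford system $S_1,\dots,S_{2p+2}$ on $\R^N$, the non-cylindrical cone
\[
\Big\{x\in\R^N:\ \sum_{a=1}^{p+1}(S_ax\cdot x)^2=\sum_{a=p+2}^{2p+2}(S_ax\cdot x)^2\Big\}
\]
is realized.
\end{theorem}

These quartic cones were shown to be area-minimizing by Riedler \cite{Rie}. To our knowledge, no singular non-cylindrical cone had been realized before.

\begin{remark}
We do not settle Question \ref{q} for $\sigma=1$ and an arbitrary cone. Theorem \ref{t:tension} keeps the cone and lowers the tension, while Theorem \ref{t:universal} keeps the tension and enlarges the cone. We do not know whether $\Lambda_C<\Lambda_C^\infty$ always holds.
\end{remark}

\subsection{Outline of proofs}
The constructions in \cite{BNNS,NNS} solve penalized problems in large balls. We instead subtract the flux of a calibration of $C$ from the cluster perimeter. This leaves a nonnegative, local energy on the whole space, which scales like perimeter. In Section \ref{s:compact} we show that any minimizer of this energy at fixed volume realizes $C$. No barriers are needed to identify the blowdown, so any calibration can be used. We also show that every minimizing sequence has a concentration of optimal cost. It remains to keep that concentration near the spine.

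For Theorem \ref{t:criterion} this is done by the hypothesis. For Theorem \ref{t:tension}, the finite chamber is almost a ball, and to first order in $\sigma$ its cost is decided by the area of exterior interface that it removes. A sharp almost-monotonicity formula bounds this area, far from the spine, in terms of $\Theta'(C)$.

Theorems \ref{t:universal} and \ref{t:quartic} rest on two estimates for the $N$-th power of the ratio between the cost of a cluster in $\R^N$ and the cost of the lens. On $C\times\R^{N-k}$ this quantity is bounded below \emph{independently of $N$}. We prove this by Knothe's slicing method \cite{Kno}, starting from a weighted isoperimetric inequality on the leaves. On the other hand, a competitor built from the distance function bounds the quantity above, asymptotically, by $\Theta e^{-\kappa}$, where $\kappa$ is a mean of the squared second fundamental form. A Clifford pullback at most doubles $\Theta$ and adds at least $1$ to $\kappa$. After boundedly many pullbacks the vertex is thus cheaper than any region modeled on $C$. Finally, we lift calibrations in such a way that a concentration escaping on $C_j$ becomes a concentration of no greater cost on $C_{j-1}$. This descent must stop before it reaches $C_0$.

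\section{Notation and Preliminaries}

We follow \cite{Mag} for sets of finite perimeter. Thus $\partial^*G$ is the reduced boundary, $\nu_G$ is the outer normal, $G^{(1)}$ is the set of density points, and $\partial G=\overline{\partial^*G}$. The letter $K$ denotes dimensional constants, and $\Lb=(n+1)\omega_{n+1}^{1/(n+1)}$ is the isoperimetric constant. We omit the Hausdorff measure from integrals when it is clear.

\subsection{Perimeter minimizers}
We use the standard regularity theory and monotonicity formula freely, and in particular the bounds $\dim\sing C\le n-7$ and $\Theta(C)\le K$. We also need three facts about sets that minimize perimeter in all of $\R^{n+1}$.
\begin{itemize}
\item[(M1)] The boundary of such a set is connected \cite{BG}.
\item[(M2)] If the boundary $T$ is smooth and $u>0$ is superharmonic on $T$, then $\int_{T\cap B_r(y)}u\le Kr^nu(y)$ for all $y\in T$ and $r>0$. This is the weak Harnack inequality of Bombieri \& Giusti \cite{BG}, combined with the bound $\Hcal^n(T\cap B_r(y))\le Kr^n$.
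\item[(M3)] Two nested minimizers whose boundaries share a point coincide near that point \cite{Sim}. Hence nested minimizing cones, other than $\emptyset$ and $\R^{n+1}$, are equal.
\end{itemize}

\subsection{The foliation}\label{s:fol}
\begin{theorem}[\cite{HS}, {\cite[Theorem 1.1]{Wang}}]\label{t:wang}
Each side of a singular area-minimizing hypercone $C$ contains a smooth, properly embedded area-minimizing boundary that is a radial graph. Its dilations foliate that side and converge to $C$, smoothly near $\reg C$, as the dilation factor tends to $0$. If $\sing C=\{0\}$, this hypersurface is unique up to dilation.
\end{theorem}

We apply this to the cross-section of $C=\partial F$ in $V_C^\perp$ and extend the leaves along $V_C$. They are then the level sets $T_\lambda=\{t=\lambda\}$, $\lambda\neq0$, of a continuous, $1$-homogeneous, $V_C$-invariant function $t$. It satisfies $F=\{t<0\}$ and $T_0=C$, and it is smooth off $C$. Put
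\[
\xi=\frac{\nabla t}{|\nabla t|},\qquad u=\frac1{|\nabla t|}=\frac{x\cdot\xi}{t}\qquad\text{off }C,
\]
and $\xi=\nu_F$ on $\reg C$. On each leaf $u$ is a positive Jacobi field, and so it is superharmonic. The field $\xi$ is divergence free off $C$ and continuous off the closed $\Hcal^n$-null set $\sing C$. Hence it is a calibration in the following sense.

\subsection{Calibrations}
A \emph{calibration} of $C=\partial F$ is a continuous, $0$-homogeneous unit vector field $\xi$ on $\R^{n+1}\setminus\sing C$ such that $\xi=\nu_F$ on $\reg C$ and $\Div\xi=0$ in the sense of distributions on $\R^{n+1}$. Mollifying $\xi$ and using dominated convergence gives
\begin{equation}\label{e:GG}
\int_{\partial^*G}\varphi\,\xi\cdot\nu_G=\int_G\xi\cdot\nabla\varphi\qquad\text{for }\varphi\in C^1_c(\R^{n+1})
\end{equation}
and every $G$ of locally finite perimeter. As in \cite{DPM,Niu}, we measure the failure of minimality by the \emph{deficit}
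\[
D(G;U)=\int_{\partial^*G\cap U}(1-\xi\cdot\nu_G)\ge0,\qquad D(G)=D(G;\R^{n+1}).
\]
It satisfies $D(rG)=r^nD(G)$.

\begin{lemma}\label{l:D}
\begin{itemize}
\item[(i)] If $U$ is open and bounded and $G\Delta G'\Subset U$, then $D(G;U)-D(G';U)=P(G;U)-P(G';U)$. In particular, sets of zero deficit minimize perimeter.
\item[(ii)] $P(G;B)\le D(G;B)+P(B)$ for every ball $B$.
\item[(iii)] For open $U$, $D(\cdot\,;U)$ is lower semicontinuous in $L^1_{\rm loc}$. If $D(G_i)\to0$, then a subsequence converges to a set of zero deficit, and the perimeter measures converge weakly.
\item[(iv)] $D(G\cap G')$ and $D(G\cup G')$ are both at most $D(G)+D(G')$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:GG}, the measure $P(G;\cdot)-D(G;\cdot)$ acts on $\varphi$ as $\int_G\xi\cdot\nabla\varphi$. Taking $\varphi=1$ near $\overline{G\Delta G'}$ gives (i), and letting $\varphi$ increase radially to $1_B$ gives (ii). The same expression is continuous in $G$, which with (ii) gives (iii). Finally, almost every point of the reduced boundary of $G\cap G'$ or $G\cup G'$ lies on $\partial^*G$ or on $\partial^*G'$ with the same normal \cite[Theorem 16.3]{Mag}. This gives (iv).
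\end{proof}

\begin{lemma}\label{l:mono}
If $D(G)<\infty$, then for every $x$ the function $r\mapsto r^{-n}\big(P(G;B_r(x))-D(G)\big)$ is nondecreasing.
\end{lemma}

\begin{proof}
Use coordinates centered at $x$, and write $P_r=P(G;B_r)$. By left continuity it suffices to compare radii $r<\rho$ whose spheres carry no perimeter. For $0<\eps<r$, let $\phi$ be the piecewise linear function on $[0,\rho^n]$ that takes the values $0,\eps^n,\rho^n$ at $0,r^n,\rho^n$. Let $\Phi$ be the radial bi-Lipschitz map with $|\Phi(y)|^n=\phi(|y|^n)$ in $B_\rho$ and $\Phi(y)=y$ outside.

Since $\phi$ is convex, $\Phi$ stretches the radial direction at least as much as the angular ones. Its Jacobian on any hyperplane is therefore at most the radial stretch times $n-1$ angular stretches, and this product equals $\phi'(|y|^n)$. By Lemma \ref{l:D}(i), $0\le D(\Phi(G))=D(G)+P(\Phi(G);B_\rho)-P_\rho$. Letting $\eps\to0$, we obtain
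\[
0\le D(G)+\frac{P_\rho-P_r}{1-(r/\rho)^n}-P_\rho,
\]
which rearranges to $P_r-D(G)\le(r/\rho)^n(P_\rho-D(G))$.
\end{proof}

\subsection{The lens}
For $\varrho>\frac12$ let
\[
W_N(\varrho)=B_\varrho(e_1/2)\cap B_\varrho(-e_1/2)=\big\{(|x_1|+\tfrac12)^2+x_2^2+\dots+x_N^2<\varrho^2\big\}\subset\R^N.
\]
The set $W_N=W_N(1)$ is the finite chamber of a standard lens cluster. Its support function is at most $1-\frac12|e_1\cdot\nu|$ on unit vectors $\nu$, with equality at the normals of $\partial^*W_N$. By the divergence theorem, $P(W_N)-\Hcal^{N-1}(W_N\cap\{x_1=0\})=N|W_N|$. The lens attains $\Lp$ \cite{BN,NNS}, so the Wulff inequality \cite[Chapter 20]{Mag} gives
\begin{equation}\label{e:wulff}
\Lp(N)=N|W_N|^{1/N}=\min_{|E|=1}\int_{\partial^*E}\Big(1-\frac12|e_1\cdot\nu_E|\Big).
\end{equation}

\section{Compactness for a calibrated energy}\label{s:compact}

In this section $C=\partial F$ is a singular area-minimizing hypercone, $\xi$ is any calibration of $C$, and $\sigma\in(0,1]$. We fix a linear subspace $V$ along which $F$ and $\xi$ are translation invariant.

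For a partition $\X$ into three sets of locally finite perimeter, write
\[
E=\X(1),\qquad G^-=\X(2),\qquad G^+=\X(1)\cup\X(2).
\]
We use $E_i$ and $G_i^\pm$ in the same way for a sequence $\X_i$. Define
\[
\Ecal(\X;U)=\Big(1-\frac\sigma2\Big)P(E;U)+\frac\sigma2\Big(D(G^-;U)+D(G^+;U)\Big),\qquad
\mu=\inf_{0<|E|<\infty}\frac{\Ecal(\X)}{|E|^{n/(n+1)}},
\]
where $\Ecal(\X)=\Ecal(\X;\R^{n+1})$. No condition is imposed at infinity, and the quotient is invariant under dilations. If $E$ is bounded, Lemma \ref{l:D}(i) gives
\begin{equation}\label{e:test}
\Ecal\big((E,F\setminus E,F^c\setminus E)\big)\le P(E)-\sigma\Hcal^n(C\cap E^{(1)}).
\end{equation}
Hence $\frac12\Lb\le\mu<\Lb$, and $\mu\le\Lambda_C$ when $\sigma=1$.

\begin{proposition}\label{p:realize}
If $\X$ attains $\mu$ and $|E|=1$, then $\X$ realizes $C$ at tension $\sigma$.
\end{proposition}

\begin{proof}
\emph{Step one: $E$ is bounded.} Let $m(r)=|E\setminus B_r|$. Form two competitors by assigning $E\setminus B_r$ to the second or to the third chamber. Outside $\overline{B}_r$ their energies are $\sigma D(G^+;\overline B_r^c)$ and $\sigma D(G^-;\overline B_r^c)$. For almost every $r$, each has energy at most $2|m'(r)|$ on $\partial B_r$. Averaging the two, we find for almost every large $r$ that
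\[
\mu(1-m)\le\mu(1-m)^{n/(n+1)}\le\mu-\tfrac12P(E;\overline B_r^c)+2|m'|.
\]
Thus $\Lb\, m^{n/(n+1)}\le P(E\setminus B_r)\le2\mu m+5|m'|$. For large $r$ the term $2\mu m$ can be absorbed, so $(m^{1/(n+1)})'\le-1/K$ as long as $m>0$. Hence $m$ vanishes for large $r$.

\emph{Step two: minimality and area growth.} By Lemma \ref{l:D}(i), a compactly supported variation changes $\Ecal$ and $\Pcal_\sigma$ by the same amount. So $\X$ is locally minimizing at tension $\sigma$, and $G^-$ minimizes perimeter away from $\overline E$.

Suppose that $\partial G^-$ is bounded. Comparing with $\emptyset$ or $\R^{n+1}$ in Lemma \ref{l:D}(i) gives $D(G^\pm)=P(G^\pm)$. Since $P(G^-)+P(G^+)\ge P(E)$, we get $\mu\ge P(E)\ge\Lb$, which is false. We may therefore take $z\in\partial G^-$ so far out that
\[
P(G^-;B_{|z|/2}(z))\ge\omega_n(|z|/2)^n>D(G^-).
\]
By Lemmas \ref{l:mono} and \ref{l:D}(ii), $r^{-n}P(G^-;B_r(z))$ has a limit $\theta\in(0,\infty)$ as $r\to\infty$.

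\emph{Step three: the blowdown.} Let $r_i\to\infty$. Then $D(G^-/r_i)\to0$. By Lemma \ref{l:D}(iii), a subsequence of $G^-/r_i$ converges to a set $G$ with $D(G)=0$ and $P(G;B_r)=\theta r^n$ for all $r$. So $G$ is a minimizing cone other than $\emptyset$ and $\R^{n+1}$. By Lemma \ref{l:D}(iv), $G\cap F$ and $G\cup F$ are minimizing cones too. Now (M3) gives
\[
G\cap F\in\{\emptyset,F\},\qquad G\cup F\in\{F,\R^{n+1}\}.
\]
Thus $G$ is $F$ or $F^c$. As $D(F^c)\ne0$, we have $G=F$. Hence $r^{-1}\X(2)\to F$, and in particular $\X(2)$ and $\X(3)$ have infinite volume.
\end{proof}

To attain $\mu$ we use concentration-compactness \cite{Lio}, as is done in \cite{BNNS,NNS}, in the following form.

\begin{definition}
A \emph{concentration} consists of points $x_i$ and partitions $\X_i$, defined at least on balls $B_{R_i}(x_i)$ with $R_i\to\infty$, such that $\X_i-x_i$ converges in $L^1_{\rm loc}$ to a partition $\X$ with $0<|E|<\infty$. Its \emph{cost} is
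\[
|E|^{-n/(n+1)}\ \sup_{\rho>0}\ \limsup_{i\to\infty}\ \Ecal(\X_i;B_\rho(x_i)).
\]
It is \emph{anchored} if $\dist(x_i,V)$ is bounded, and \emph{escaping} if $\dist(x_i,V)\to\infty$.
\end{definition}

Passing to a subsequence does not increase the cost, so we always assume that a concentration is of one of these two types.

\begin{lemma}\label{l:conc}
Let $\X_i$ be a minimizing sequence for $\mu$ with $|E_i|=v$. Along a subsequence there are points $x_i$ such that $(\X_i,x_i)$ is a concentration of cost at most $\mu$ whose limit has $|E|\ge2^{-(n+1)}v$.
\end{lemma}

\begin{proof}
By scaling, let $v=1$. The perimeters $P(E_i)$ are bounded, and Lemma \ref{l:D}(ii) bounds the perimeters of $G_i^\pm$ in all balls of a given radius. List the volumes of $E_i$ in the unit lattice cubes in decreasing order as $m_i^1\ge m_i^2\ge\cdots$, and let $x_i^h$ be the centers of the corresponding cubes. The Sobolev inequality in a cube gives $\sum_h(m_i^h)^{n/(n+1)}\le K(P(E_i)+1)$. Since $m_i^h\le1/h$,
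\begin{equation}\label{e:tail}
\sum_{h>H}m_i^h\le K\big(P(E_i)+1\big)H^{-1/(n+1)}.
\end{equation}

Pass to a diagonal subsequence along which each difference $x_i^h-x_i^{h'}$ is eventually constant or diverges, each $\X_i-x_i^h$ converges to a partition $\X^h$, and each $\Ecal(\X_i;B_\rho(x_i^h))$ with $\rho\in\mathbb N$ converges. Keep one index $h$ from each class of sequences that stay at bounded distance from one another, and put
\[
v_h=|\X^h(1)|,\qquad e_h=\sup_{\rho\in\mathbb N}\lim_i\Ecal(\X_i;B_\rho(x_i^h)).
\]
Then $\sum e_h\le\mu$, and $\sum v_h=1$ by \eqref{e:tail}. So some $h$ has $v_h>0$ and $e_h\le\mu v_h\le\mu v_h^{n/(n+1)}$. For this $h$, lower semicontinuity gives $e_h\ge\frac12P(\X^h(1))\ge\frac12\mu v_h^{n/(n+1)}$. Hence $v_h\ge2^{-(n+1)}$.
\end{proof}

\begin{lemma}\label{l:alt}
Let $(\X_i,x_i)$ be a concentration of cost $\lambda<\infty$.
\begin{itemize}
\item[(i)] If it is anchored, then $\mu\le\lambda$. If in addition $\lambda\le\mu$, then $\mu$ is attained.
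\item[(ii)] Let $\sigma=1$, and define $\Fcal$ by \eqref{e:F}. For every $\eps>0$ there is $\rho>0$ such that the sets $E_i'=E_i\cap B_\rho(x_i)$ satisfy $\liminf_i\Fcal(E_i')/|E_i'|^{n/(n+1)}\le\lambda+\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) After translating along $V$ and passing to a subsequence, $x_i\to x$. By lower semicontinuity, $\Ecal(\X+x)\le\lambda|E|^{n/(n+1)}$.

(ii) Almost every point of $\partial^*E_i$ lies on $\partial^*G_i^-$ or $\partial^*G_i^+$, with normal $\pm\nu_{E_i}$. So for almost every $\rho$,
\[
\Fcal(E_i')\le\Ecal(\X_i;B_\rho(x_i))+\Hcal^n\big(E_i^{(1)}\cap\partial B_\rho(x_i)\big).
\]
By Fatou's lemma, we can choose such a $\rho\in(R,R+1)$ for which the lower limit of the last term is at most $|E\setminus B_R|$. Since $|E_i'|\to|E\cap B_\rho|$, it suffices to take $R$ large.
\end{proof}

\section{Proof of Theorems \ref{t:criterion} and \ref{t:tension}}

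In this section $\xi$ is the normal of the foliation and $V=V_C$. For both theorems it is enough to show that $\mu$ is attained. Indeed, let $\X$ be a minimizer with $|E|=1$. By Proposition \ref{p:realize}, $E\subset\{|t|<\lambda\}$ for some $\lambda$. Replace $G^\pm$ by
\[
\big(G^\pm\cup\{t<-\lambda\}\big)\cap\{t<\lambda\}.
\]
This leaves $E$ unchanged. By Lemma \ref{l:D}(iv) it does not increase the energy, because sublevel sets of $t$ have zero deficit. The new partition is again a minimizer, so it realizes $C$, and its exterior interface lies between $T_{-\lambda}$ and $T_\lambda$.

\begin{proof}[Proof of Theorem \ref{t:criterion}]
By homogeneity, the radius $1$ in \eqref{e:F} may be replaced by any fixed $\rho$. Lemma \ref{l:alt}(ii) then shows that every escaping concentration has cost at least $\Lambda_C^\infty$. Since $\mu\le\Lambda_C<\Lambda_C^\infty$, the concentration given by Lemma \ref{l:conc} is anchored. By Lemma \ref{l:alt}(i), $\mu$ is attained.

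If $C$ is cylindrical, then $\sing C=V_C$, so $\xi$ is uniformly continuous on the unit sphere of $V_C^\perp$. Its oscillation on $B_1(x)$ therefore tends to $0$ as $\dist(x,V_C)\to\infty$. Since $\Fcal(E)\ge\frac12P(E)$, replacing $\xi$ by $\xi(x)$ changes $\Fcal$ on subsets of $B_1(x)$ by a factor $1+{\rm o}(1)$. Now \eqref{e:wulff} gives $\Lambda_C^\infty=\Lp(n+1)$.
\end{proof}

For Theorem \ref{t:tension} we need to know how much area a ball far from the spine can remove.

\begin{lemma}\label{l:gain}
Suppose that $\sup_iD(G_i)<\infty$ and $d_i=\dist(y_i,V_C)\to\infty$. Then for every $r>0$,
\[
\limsup_{i\to\infty}\big(P(G_i;B_r(y_i))-D(G_i)\big)\le\Theta'(C)\,\omega_nr^n.
\]
\end{lemma}

\begin{proof}
We may assume that $y_i\perp V_C$ and that the upper limit is a limit. By Lemma \ref{l:D}(iii), along a subsequence $G_i/d_i\to G$ with $D(G)=0$, and $y_i/d_i\to y\notin V_C$. Apply Lemma \ref{l:mono} with the radii $r$ and $\rho d_i$. It shows that the limit is at most $r^n\rho^{-n}P(G;\overline B_\rho(y))$ for every $\rho>0$. So it suffices to prove that the density of $\partial G$ at $y$ is at most $\Theta'(C)$.

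Since $\nu_G=\xi$, the function $1_G$ is locally a nonincreasing function of $t$ off $C$. Thus $\partial G$ coincides with a leaf near each of its points outside $C$. If $\partial G$ meets $T_\lambda$ with $\lambda\ne0$, then $\partial G\cap T_\lambda$ is open and closed in $\partial G$. By (M1), $\partial G\subset T_\lambda$, and the density is at most $1\le\Theta'(C)$. Otherwise $\partial G\subset C$, and the density at $y$ is at most $\Theta'(C)$ by definition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tension}]
Write $\Theta=\Theta(C)$ and $\Theta'=\Theta'(C)$. Since $\Theta\le K$, by decreasing $c(n)$ we may assume that $\sigma$ is below any given dimensional constant. Take a minimizing sequence with $|E_i|=|B_1|$. By \eqref{e:test},
\begin{equation}\label{e:ballbound}
\lim_i\Ecal(\X_i)\le P(B_1)-\sigma\,\Theta\,\omega_n.
\end{equation}
In particular $P(E_i)\le(1+\sigma)P(B_1)$ for large $i$. The quantitative isoperimetric inequality \cite{FMP} states that $\min_y|E\Delta B_1(y)|^2\le K(P(E)-P(B_1))$ when $|E|=|B_1|$. So there are points $y_i$ with
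\[
|E_i\Delta B_1(y_i)|\le K\sigma^{1/2}.
\]

Let $(\X_i,x_i)$ be the concentration given by Lemma \ref{l:conc}. Its limit has volume at least $2^{-(n+1)}|B_1|>K\sigma^{1/2}$, so $|x_i-y_i|$ is bounded. If it is anchored, then $\mu$ is attained and we are done. Suppose that it escapes, and put $r=1+\sigma^{1/4}$.

There is $s_i\in(1,r)$ such that $P(E_i\cap B_{s_i}(y_i))\le P(E_i;B_r(y_i))+K\sigma^{1/4}$. The isoperimetric inequality then gives
\[
P(G_i^-;B_r(y_i))+P(G_i^+;B_r(y_i))\ge P(E_i;B_r(y_i))\ge P(B_1)-K\sigma^{1/4}.
\]
Applying Lemma \ref{l:gain} to $G_i^\pm$, we obtain
\[
\lim_i\Ecal(\X_i)\ge\Big(1-\frac\sigma2\Big)P(B_1)+\frac\sigma2\Big(P(B_1)-K\sigma^{1/4}\Big)-\sigma\,\Theta'\omega_nr^n.
\]
Together with \eqref{e:ballbound}, this yields $\Theta-\Theta'\le K\sigma^{1/4}$. That contradicts the hypothesis if $c(n)$ is small enough.
\end{proof}

\section{Clifford pullbacks}\label{s:pull}

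Let $C=\partial F\subset\R^k$ be a singular area-minimizing hypercone, so that $k\ge8$. Let $Q$ and $\widehat C=\partial Q^{-1}(F)$ be as in \eqref{e:Q}, with $N\ge4k+10$. For $v\in\R^k$ put $S_v=\sum v_aS_a$. Then $S_v^2=|v|^2I$ and $\tr S_v=0$. It follows that $\Delta Q=0$ and $|Q(x)|\le|x|^2$. Moreover, for $x\ne0$,
\begin{equation}\label{e:dQ}
\jmath_xv:=\frac{S_vx}{|x|}\ \text{ is a linear isometric embedding of $\R^k$ in $\R^N$,}\qquad dQ_x=2|x|\,\jmath_x^{T}.
\end{equation}

Put $M=N/2$, and let $x$ be uniformly distributed on $\Sbb^{N-1}$. For a unit vector $v$, the matrix $S_v$ has the eigenvalues $\pm1$, each with multiplicity $M$. So $v\cdot Q(x)$ has density proportional to $(1-s^2)^{M/2-1}$ on $(-1,1)$, as does a coordinate on $\Sbb^M$. Marginals determine a law, so $Q(x)$ is distributed like $k$ coordinates on $\Sbb^M$:
\begin{equation}\label{e:law}
Q(x)\ \text{ has density }\ f(w)={\rm const}\cdot(1-|w|^2)^{(M-1-k)/2}\ \text{ on the unit ball of }\R^k.
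\end{equation}

In particular, $Q$ maps $\R^N\setminus\{0\}$ onto $\R^k$. By \eqref{e:dQ}, $\sing\widehat C=Q^{-1}(\sing C)$, and up to rotation
\begin{equation}\label{e:tangent}
\text{the tangent cones of $\widehat C$ at $x\neq0$ are those of $C$ at $Q(x)$, multiplied by $\R^{N-k}$.}
\end{equation}
The set $\sing\widehat C$ is not a linear subspace. Indeed, it contains some $x\ne0$ with $Q(x)=0$, and it contains each $S_ax$ because $Q(S_ax)=0$. If it were linear, the restriction of $Q$ to it would be a submersion at $x$, and $\sing C$ would have interior points. So neither $\widehat C$ nor its product with a Euclidean space is cylindrical.

Riedler \cite{Rie} proved minimality for pullbacks of Simons cones, and Cui \cite{Cui} did so for cones that have a suitable subcalibration potential. We need a version for all minimizing cones, with control of the calibration. The barrier argument for the ordinary differential equation below is in the spirit of \cite{Dav}.

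\begin{lemma}\label{l:lift}
There are linear isometric embeddings $\iota_x:\R^k\to\R^N$, continuous and $0$-homogeneous in $x\ne0$, of the form
\begin{equation}\label{e:iota}
\iota_xv=\jmath_xv+(v\cdot Q(x))\,\eta(x),\qquad\eta(x)\in\R^N,
\end{equation}
such that $\widehat\xi(x)=\iota_x\xi(Q(x))$ is a calibration of $\widehat C$ whenever $\xi$ is a calibration of $C$. In particular, $\widehat C$ is area-minimizing.
\end{lemma}

\begin{proof}
Let $s=|Q|/|x|^2$ and $\hat x=x/|x|$. On $\{0<s<1\}$ put $\zeta=Q/|Q|$ and $e_0=\jmath_x\zeta$, so that $e_0\cdot\hat x=s$. For a function $a(s)\in(0,1]$ to be chosen, define the unit vector
\[
e=a\,e_0+b\,\hat x,\qquad b=\sqrt{1-a^2(1-s^2)}-as.
\]
Set $\eta=(e-e_0)/|Q|$ on $\{0<s<1\}$, and $\eta=0$ elsewhere. Then $\iota_x$ sends $\zeta$ to $e$ and agrees with $\jmath_x$ on $\zeta^\perp$. It is isometric because $e_0$ and $\hat x$ are orthogonal to $\jmath_x(\zeta^\perp)$. It is continuous provided that $a\to1$ as $s\to0$ and $a+b\to1$ as $s\to1$. The second condition is automatic.

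Let $Y$ be a smooth $0$-homogeneous field on $\R^k\setminus\{0\}$. By \eqref{e:dQ} and $\Delta Q=0$,
\[
\Div\big(\jmath_xY(Q)\big)=2|x|(\Div Y)(Q)-\frac{s}{|x|}\,Y(\zeta)\cdot\zeta.
\]
In particular $|x|\Div e_0=2(k-1)/s-s$. The map $\zeta$ is constant along $e_0$ and $\hat x$, so
\begin{equation}\label{e:div}
\Div\big(\iota_xY(Q)\big)=2|x|(\Div Y)(Q)+(Y(\zeta)\cdot\zeta)\Big(\Div e-\frac{2(k-1)}{s|x|}\Big).
\end{equation}
We have $|x|\,e_0\cdot\nabla s=2(1-s^2)$ and $\hat x\cdot\nabla s=0$. Hence the last bracket vanishes exactly when
\begin{equation}\label{e:ode}
2(1-s^2)a'=\frac{2(k-1)(1-a)}{s}+as-(N-1)b.
\end{equation}

At $a=1$ we have $b=0$, and \eqref{e:ode} gives $a'>0$. At $a=1-s^2/2$ we have $b(b+2s)\ge1-a^2\ge\frac34s^2$, so $b\ge s/4$. The right side of \eqref{e:ode} is then at most $(k-\frac{N-1}4)s<-2s$, so $a'<-s$. The region $\{1-s^2/2\le a\le1\}$ is therefore invariant as $s$ decreases. Take solutions that start in this region at points $s_i\uparrow1$, and pass to a limit. This gives a solution on $(0,1)$ that stays in the region, and in particular $a\to1$ as $s\to0$.

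Now let $\xi$ be a calibration of $C$. Average the fields $g^{-1}\xi(g\,\cdot)$ over $g\in SO(k)$ against smooth approximate identities. This produces uniformly bounded, $0$-homogeneous, divergence-free fields, smooth off the origin, that converge to $\xi$ off $\sing C$. By \eqref{e:div} and dominated convergence, $\Div\widehat\xi=0$ in $\{0<s<1\}$.

The set $\{s=0\}$ has codimension $k$. The set $\{s=1\}$ lies in the union of the $+1$ eigenspaces of the $S_\zeta$, so it has dimension at most $M+k-1<N-1$. Both sets are thus removable for bounded divergence-free fields. Finally, $\xi(Q)\cdot Q=0$ on $\reg\widehat C$, so there $\widehat\xi=\jmath_x\nu_F(Q)$, which is the outer normal of $Q^{-1}(F)$. Minimality follows as in Lemma \ref{l:D}(i).
\end{proof}

Let $L=C\cap\Sbb^{k-1}$ and $\widehat L=\widehat C\cap\Sbb^{N-1}$ be the links, each with its normalized area measure, and let $A_C$ be the second fundamental form of $\reg C$. Define
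\[
\kappa(C)=\frac1{k-3}\,\frac{1}{\Hcal^{k-2}(L)}\int_L|A_C|^2\in[0,\infty].
\]
Equivalently, $\kappa(C)=\Ebb|A_C|^2(w)$, where $w$ is a \emph{Gaussian point} of $C$. By this we mean that $w/|w|$ is uniform on $L$ and $|w|^2$ is an independent $\chi^2_{k-1}$ variable.

We also need the density of a Simons cone. Let $I_j=\int_0^{\pi/2}\cos^j$. Computing the volume of $\Sbb^{2p+1}$ from the hypersurfaces parallel to the link gives $\Theta(C_{p,p})=2I_{2p}/I_p$. By Wallis' inequalities $\frac\pi{2(j+1)}\le I_j^2\le\frac\pi{2j}$,
\begin{equation}\label{e:simons}
\Theta(C_{p,p})^2\le2+\frac2p\le\frac52\qquad\text{for }p\ge4.
\end{equation}

\begin{lemma}\label{l:geom}
At regular points $x\in\widehat L$,
\begin{equation}\label{e:A}
|A_{\widehat C}|^2(x)=N-2+4|A_C|^2(Q(x)).
\end{equation}
If $x$ is uniform on $\widehat L$, then $Q/|Q|$ is uniform on $L$, and $|Q|^2$ is an independent ${\rm Beta}(\frac{k-1}2,\frac{M+1-k}2)$ variable. Moreover,
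\begin{equation}\label{e:step}
\Theta(\widehat C)\le\sqrt{5/2}\ \Theta(C),\qquad\kappa(\widehat C)\ge\kappa(C)+1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\nu_F(Q(x))$, so that $S_\nu x\cdot x=0$. Differentiate twice the composition of the signed distance from $C$ with $Q$. This shows that $A_{\widehat C}$ is the restriction of $S_\nu+2\jmath_xA_C\jmath_x^T$ to $(S_\nu x)^\perp$. The involution $S_\nu$ exchanges the orthonormal vectors $x$ and $S_\nu x$, so the first term has squared norm $N-2$. The second term is supported on $\jmath_x(\nu^\perp)$. The first vanishes there, since $S_\nu S_vx\cdot S_vx=-|v|^2S_\nu x\cdot x=0$ for $v\perp\nu$. This proves \eqref{e:A}.

The spherical gradients of the components of $Q$ have Gram matrix $4(I-Q\otimes Q)$, and $\nu$ is an eigenvector with eigenvalue $4$. So the Jacobian of $Q|_{\widehat L}$ is half that of $Q|_{\Sbb^{N-1}}$. The set $\{|Q|=1\}$ is negligible in $\widehat L$ by the dimension bound in the proof of Lemma \ref{l:lift}. By the coarea formula, $Q$ pushes the area measure of $\widehat L$ forward to $2\Hcal^{N-1}(\Sbb^{N-1})f$ times the area measure of $C$. With \eqref{e:law}, this gives the stated law.

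It also shows that $\Theta(\widehat C)/\Theta(C)$ does not depend on $C$. The computation applies to a hyperplane, whose preimage is a rotation of $C_{M-1,M-1}$. So \eqref{e:simons} gives the first inequality in \eqref{e:step}. Finally $\Ebb|Q|^{-2}=\frac{M-2}{k-3}$, and hence
\[
\kappa(\widehat C)=\frac{N-2+2(N-4)\kappa(C)}{N-3}\ge1+\kappa(C).\qedhere
\]
\end{proof}

In the next lemma we extend calibrations trivially to products with Euclidean spaces.

\begin{lemma}\label{l:descent}
Let $l\ge0$. Consider $\widehat C\times\R^l$ with the calibration $\widehat\xi$ and $V=\{0\}\times\R^l$. If it has an escaping concentration of cost $\lambda<\infty$, then $C\times\R^{N-k+l}$, with the calibration $\xi$, has a concentration of cost at most $\lambda$.
\end{lemma}

\begin{proof}
After translating along $V$ and passing to a subsequence, the centers are $x_i=(r_iz_i,0)$, with $r_i\to\infty$, $|z_i|=1$ and $z_i\to z$. Near $z$ define
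\[
\Psi(x)=\big(\tfrac12+\eta(z)\cdot(x-z)\big)\,Q(x).
\]
Then $\Psi(x)$ is a positive multiple of $Q(x)$, and $d\Psi_z=\iota_z^T$ by \eqref{e:dQ} and \eqref{e:iota}. Choose a linear map $\Pi:\R^N\to\R^{N-k}$ for which $O(x,y)=(\iota_z^Tx,\Pi x,y)$ is orthogonal. With $R_i'=\min\{R_i,\sqrt{r_i}\}$, put
\[
\Phi_i(x,y)=\big(r_i\Psi(x/r_i),\,\Pi x,\,y\big)\qquad\text{on }B_{R_i'}(x_i).
\]

Then $d\Phi_i\to O$ uniformly. For large $i$, $\Phi_i$ is thus a diffeomorphism onto a set containing $B_{R_i'/2}(\Phi_i(x_i))$, and $\Phi_i(\X_i)-\Phi_i(x_i)\to O\X$. By the homogeneity of $\xi$ and the continuity of $\iota$,
\[
|\xi\circ\Phi_i-O\widehat\xi\,|=|(\iota_z-\iota_x)\,\xi(Q(x))|\to0
\]
uniformly off the singular set. For fixed $\rho$, the perimeters of the chambers of $\X_i$ in $B_{2\rho}(x_i)$ are bounded, by Lemma \ref{l:D}(ii). So the $\xi$-energy of $\Phi_i(\X_i)$ in $B_\rho(\Phi_i(x_i))$ is at most the $\widehat\xi$-energy of $\X_i$ in $B_{2\rho}(x_i)$, plus ${\rm o}(1)$.
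\end{proof}

\section{Proof of Theorems \ref{t:universal} and \ref{t:quartic}}

From now on $\sigma=1$.

\subsection{An upper bound for $\Lambda_C$}
The lens is the set $\{|x|^2+|x_1|<\frac34\}$. We replace $|x_1|$ by the distance from $C$, and estimate Jacobians as in Heintze \& Karcher \cite{HK}. Put
\[
\tau(z)=\sqrt{1-|z|^2}-\tfrac12,\qquad\psi(s)=1-(1+s)e^{-s},\qquad C^*=\reg C\cap B_{\sqrt3/2}.
\]

\begin{lemma}\label{l:upper}
Every area-minimizing hypercone $C\subset\R^{n+1}$ satisfies
\[
\Big(\frac{\Lambda_C}{\Lp(n+1)}\Big)^{n+1}\le\Theta(C)\exp\bigg(-\frac{\int_{C^*}\psi(\tau|A_C|)}{2\int_{C^*}\tau}\bigg).
\]
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,C)$ and $E=\{|x|^2+d<\frac34\}$. The boundary of $E$ is a Lipschitz radial graph. Along almost every ray, $d$ is differentiable with $|\nabla d|=1$ and $x\cdot\nabla d=d$. So almost everywhere on $\partial E$ the vector $x+\frac12\nabla d$ has length one and equals $\nu_E$. The divergence theorem for the field $x=\nu_E-\frac12\nabla d$ gives
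\begin{equation}\label{e:PE}
P(E)=(n+1)|E|+\frac12\int_{\partial E}\nabla d\cdot\nu_E.
\end{equation}

If $z\in C$ is a nearest point to $x\notin C$, then $z$ is regular, because $C$ is touched there by a ball. Thus $x=z\pm d\,\nu_F(z)$ and $|x|^2=|z|^2+d^2$. Hence $x\in E$ exactly when $z\in C^*$ and $d<\tau(z)$, and $x\in\partial E$ exactly when $d=\tau(z)$.

The normal exponential map has Jacobian $\prod(1+y_i)$, where $y_i$ is $d$ times a principal curvature. Here $y_i\ge-1$, $\sum y_i=0$, and $\sum y_i^2=s^2$ with $s=d|A_C|(z)$. The function $(y-\log(1+y))/y^2=\int_0^1\frac{r\,dr}{1+ry}$ is decreasing and $y_i\le s$. Therefore
\[
\prod(1+y_i)\le(1+s)e^{-s}=1-\psi(s)\le1.
\]
With $d=\tau(z)$, the same product is the determinant of the differential of $z\mapsto z\pm\tau(z)\nu_F(z)$ followed by the projection onto $T_zC$. In other words, it is the Jacobian of this map multiplied by $\nabla d\cdot\nu_E$. The area formula, applied on both sides of $C$, now gives
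\[
|E|\le2\int_{C^*}\tau=\Theta(C)|W_{n+1}|,\qquad\frac12\int_{\partial E}\nabla d\cdot\nu_E\le\Hcal^n(C^*)-\delta,\qquad\delta:=\int_{C^*}\psi(\tau|A_C|).
\]
Since $C^*\subset E$, it follows from \eqref{e:PE} that $0<\Lambda_C|E|^{n/(n+1)}\le(n+1)|E|-\delta$. Hence
\[
\Lambda_C^{n+1}\le(n+1)^{n+1}|E|\,e^{-\delta/|E|}.
\]
The right side increases with $|E|$, and we conclude by \eqref{e:wulff}.
\end{proof}

\begin{corollary}\label{c:upper}
Let $C\subset\R^k$ be a singular area-minimizing hypercone, and let $\widehat C_N\subset\R^N$ be Clifford pullbacks of $C$ along any sequence of dimensions $N\to\infty$. Then
\begin{align}
\limsup_{N\to\infty}\Big(\frac{\Lambda_{C\times\R^{N-k}}}{\Lp(N)}\Big)^N&\le\Theta(C)\,e^{-\kappa(C)},\label{e:up1}\\
\limsup_{N\to\infty}\Big(\frac{\Lambda_{\widehat C_N}}{\Lp(N)}\Big)^N&\le\sqrt{5/2}\ \Theta(C)\,e^{-1-2\kappa(C)}.\label{e:up2}
\end{align}
\end{corollary}

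\begin{proof}
Put $n=N-1$, and let $w$ be a Gaussian point of $C$. In both cases the value of $|A|^2/n$ at a uniform point of the link converges in law to a variable $Y$. For the product, such a point is $(w,y)/|(w,y)|$ with $y$ a standard Gaussian in $\R^{N-k}$, so $Y=|A_C|^2(w)$. For the pullback, Lemma \ref{l:geom} shows that $M|Q|^2$ converges in law to $\chi^2_{k-1}$, and \eqref{e:A} gives $Y=1+2|A_C|^2(w)$.

Now let $z$ be uniform on the part of the cone inside $B_{\sqrt3/2}$. Then $|z|^2=\frac34e^{-2Z/n}$, where $Z$ is a standard exponential variable independent of $z/|z|$. Thus $n\tau(z)\le\frac32Z$ and $n\tau(z)\to\frac32Z$. Since $\psi(s)\sim s^2/2$ as $s\to0$, the variable $n\psi(\tau|A|)$ converges in law to
\[
\tfrac12\cdot\tfrac94Z^2\cdot\tfrac43Y=\tfrac32Z^2Y.
\]
By Fatou's lemma, $\liminf n\,\Ebb\psi(\tau|A|)\ge3\,\Ebb Y$, while $2n\,\Ebb\tau\le3$. Apply Lemma \ref{l:upper} and \eqref{e:step}.
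\end{proof}

\subsection{A lower bound independent of the dimension}
Let $C\subset\R^k$ be a singular area-minimizing hypercone, let $t,\xi,u$ be as in Section \ref{s:fol}, and put $m=k-1$. We say that the foliation \emph{has constant $c>0$} if
\begin{equation}\label{e:cheeger}
\int_{\partial^*\Omega}u\ \ge\ m\Big(\frac{c\,\omega_m}{\Hcal^m(\Omega)}\Big)^{1/m}\int_\Omega u
\end{equation}
for every $\lambda\neq0$ and every bounded set $\Omega\subset T_\lambda$ of finite perimeter and positive area. The following lemma is proved in Appendix \ref{a:leaves}.

\begin{lemma}\label{l:cheeger}
\begin{itemize}
\item[(i)] The foliation of any singular area-minimizing hypercone in $\R^k$ has a constant $c_k>0$ that depends only on $k$.
\item[(ii)] For $p\ge4$, the foliation of $C_{p,p}$ has constant $e^{-27/13}$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{p:lower}
Suppose that the foliation of $C\subset\R^k$ has constant $c$. Let $N\ge k$, and extend $\xi$ trivially to $\R^N$. Then every bounded set $E\subset\R^N$ of finite perimeter satisfies
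\[
\Fcal(E)\ge c^{1/N}\Lp(N)\,|E|^{1-1/N}.
\]
\end{proposition}

\begin{proof}
For $\varrho>\frac12$ let $\Fcal_\varrho(E)=\int_{\partial^*E}(\varrho-\frac12|\xi\cdot\nu_E|)$. We prove by induction on $N$ that
\begin{equation}\label{e:induct}
\Fcal_\varrho(E)\ge N\big(c\,|W_N(\varrho)|\big)^{1/N}|E|^{1-1/N}\qquad\text{for all }\varrho>\tfrac12.
\end{equation}
By \eqref{e:wulff}, the case $\varrho=1$ is the claim. We may assume that $|E|>0$.

\emph{Step one: $N=k$.} Let $\Omega_\lambda=E^{(1)}\cap T_\lambda$, $a(\lambda)=\Hcal^m(\Omega_\lambda)$ and $v(\lambda)=\int_{\Omega_\lambda}u$. By the coarea formula, $|E|=\int v$. Define a continuous nondecreasing function $\beta$, with $|\beta|\le\varrho-\frac12$, by
\[
\frac{|W_k(\varrho)\cap\{x_1<\beta(\lambda)\}|}{|W_k(\varrho)|}=\frac{|E\cap\{t<\lambda\}|}{|E|}.
\]
Put $\alpha=(\varrho^2-(|\beta|+\frac12)^2)^{1/2}$. Differentiating the definition of $\beta$ gives
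\begin{equation}\label{e:beta}
\omega_m\alpha^m\beta'=|W_k(\varrho)|\,v/|E|\qquad\text{almost everywhere.}
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\varrho-\tfrac12|\xi\cdot\nu_E|\ \ge\ \alpha(t)\sqrt{1-(\xi\cdot\nu_E)^2}+\beta(t)\,\xi\cdot\nu_E.
\]

Integrate this over $\partial^*E$. By the coarea formula on $\partial^*E$, the first term contributes at least $\int\alpha(\lambda)\big(\int_{\partial^*\Omega_\lambda}u\big)d\lambda$. For the second term, the total flux of $\xi$ through $\partial^*E$ is zero. By \eqref{e:GG} applied to $E\cap\{t>\lambda\}$, the flux through $\partial^*E\cap\{t>\lambda\}$ equals $a(\lambda)$ for all but countably many $\lambda$. So the second term contributes $\int a\,d\beta\ge\int a\beta'$. Using \eqref{e:cheeger}, the arithmetic-geometric mean inequality and \eqref{e:beta}, we get
\[
\Fcal_\varrho(E)\ge\int_{\{a>0\}}\Big[m\,\alpha\Big(\frac{c\,\omega_m}{a}\Big)^{1/m}v+a\beta'\Big]
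\ge k\int\big(c\,\omega_m\alpha^m\beta'v^m\big)^{1/k}
=k\Big(\frac{c\,|W_k(\varrho)|}{|E|}\Big)^{1/k}|E|.
\]

\emph{Step two: from $N$ to $N+1$.} Let $E_y\subset\R^N$ be the slice of $E$ at height $x_{N+1}=y$, and let $v(y)=|E_y|$. Define $\beta(y)$ as before, now using the last coordinate for both $E$ and $W_{N+1}(\varrho)$. Put $\varrho_y=(\varrho^2-\beta(y)^2)^{1/2}\ge\frac12$. For almost every $y$ with $v(y)>0$ we have $\varrho_y>\frac12$ and
\[
|W_N(\varrho_y)|\,\beta'=|W_{N+1}(\varrho)|\,v/|E|.
\]
Write $\nu_E=(\nu',\nu_{N+1})$. Then
\[
\varrho-\tfrac12|\xi\cdot\nu_E|\ge\big(\varrho_y|\nu'|-\tfrac12|\xi\cdot\nu'|\big)+\beta\,\nu_{N+1}.
\]
Integrating as in step one gives $\Fcal_\varrho(E)\ge\int\big(\Fcal_{\varrho_y}(E_y)+v\beta'\big)\,dy$. By \eqref{e:induct} in $\R^N$ and the arithmetic-geometric mean inequality,
\[
\Fcal_\varrho(E)\ge(N+1)\int_{\{v>0\}}\big(c\,|W_N(\varrho_y)|\,\beta'v^N\big)^{\frac1{N+1}}=(N+1)\Big(\frac{c\,|W_{N+1}(\varrho)|}{|E|}\Big)^{\frac1{N+1}}|E|.\qedhere
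\]
\end{proof}

\subsection{Conclusion}

\begin{proposition}\label{p:tower}
Let $C_j\subset\R^{N_j}$, $0\le j\le J$, be successive Clifford pullbacks of a singular area-minimizing hypercone $C_0$ whose foliation has constant $c$. Let $N\ge N_J$ and $\widetilde C_j=C_j\times\R^{N-N_j}$. If
\[
\Lambda_{\widetilde C_J}<\lambda_0:=c^{1/N}\Lp(N),
\]
then $\widetilde C_j$ is realized for some $j$ with $1\le j\le J$.
\end{proposition}

\begin{proof}
Let $\xi_0$ be the normal of the foliation of $C_0$, and let $\xi_j=\widehat{\xi_{j-1}}$ be given by Lemma \ref{l:lift}. Extend these fields trivially to $\R^N$. Apply Section \ref{s:compact} to $\widetilde C_j$, $\xi_j$ and $V=\{0\}\times\R^{N-N_j}$, and call the infimum $\mu_j$.

Since $\mu_J\le\Lambda_{\widetilde C_J}$, Lemma \ref{l:conc} gives a concentration on $\widetilde C_J$ of cost less than $\lambda_0$. Let $j$ be the least index for which $\widetilde C_j$ has such a concentration. By Lemma \ref{l:alt}(ii) and Proposition \ref{p:lower}, $j\ne0$. By Lemma \ref{l:descent} and the minimality of $j$, every concentration on $\widetilde C_j$ of cost less than $\lambda_0$ is anchored.

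Lemma \ref{l:alt}(i) now gives $\mu_j<\lambda_0$. So the concentration of cost at most $\mu_j$ provided by Lemma \ref{l:conc} is anchored as well, and $\mu_j$ is attained. By Proposition \ref{p:realize}, $\widetilde C_j$ is realized.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:universal}]
By \eqref{e:step}, $\Theta(C_J)e^{-\kappa(C_J)}\le(2/e)^J\,\Theta(C)$. Since $\Theta(C)$ is bounded in terms of $k$, we can choose $J=J(k)$ so that this is less than the constant $c_k$ of Lemma \ref{l:cheeger}(i). By \eqref{e:up1}, the hypothesis of Proposition \ref{p:tower} holds for all large $N$. This proves the first assertion.

We saw in Section \ref{s:pull} that $\widetilde C_j$ is non-cylindrical for $j\ge1$. The maps $Q$ are onto, so repeated use of \eqref{e:tangent} shows that $\widetilde C_j$ has a rotation of $C\times\R^{N-k}$ as a tangent cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quartic}]
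The cone in the statement is a Clifford pullback $\widehat C_N$ of $C_{p,p}$. On the link of $C_{p,p}$ we have $|A|^2=2p$, so $\kappa(C_{p,p})=\frac{2p}{2p-1}>1$. By \eqref{e:up2} and \eqref{e:simons}, for any choice of Clifford systems,
\[
\limsup_{N\to\infty}\Big(\frac{\Lambda_{\widehat C_N}}{\Lp(N)}\Big)^N\le\frac52\,e^{-3}<e^{-27/13}.
\]
The last inequality holds because $e^{12/13}>2.51$. Now apply Lemma \ref{l:cheeger}(ii) and Proposition \ref{p:tower} with $J=1$ and $N=N_1$.
\end{proof}

\appendix
\section{Weighted isoperimetric inequalities on the leaves}\label{a:leaves}

Here we prove Lemma \ref{l:cheeger}. Let $T=T_\lambda$ be a leaf with $\lambda\ne0$, and let $\Omega\subset T$ be as in \eqref{e:cheeger}.

\subsection{Arbitrary cones}
We integrate the kernel of the monotonicity formula against the Jacobi field and then apply the weak Harnack inequality. Niu \cite{Niu} used this device to prove a quantitative minimality inequality for general cones. Here we truncate the kernel at the scale of $\Omega$.

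Define $\rho$ by $\omega_m\rho^m=2\Hcal^m(\Omega)$. For a density point $x$ of $\Omega$ and $0<\eps<\rho$, put
\[
X(y)=\big(\max\{|y-x|,\eps\}^{-m}-\rho^{-m}\big)_+\,(y-x).
\]
Then $\Div_TX\ge m\eps^{-m}1_{B_\eps(x)}-m\rho^{-m}$ and $|X(y)|\le|y-x|^{1-m}$. Apply the divergence theorem on the minimal hypersurface $T$, and let $\eps\to0$. We get
\[
\frac{m\omega_m}2\le\int_{\partial^*\Omega\cap B_\rho(x)}|y-x|^{1-m}\,d\Hcal^{m-1}(y).
\]
Summing (M2) over dyadic annuli gives
\[
\int_{T\cap B_\rho(y)}u(x)|y-x|^{1-m}\,d\Hcal^m(x)\le K\rho\,u(y).
\]
Multiply the first inequality by $u(x)$, integrate over $\Omega$, and use the second. This yields $\int_\Omega u\le K\rho\int_{\partial^*\Omega}u$, which is Lemma \ref{l:cheeger}(i). \qed

\subsection{Simons cones}
Let $C=C_{p,p}$ with $p\ge4$, so that $m=2p+1$. We first show that
\begin{equation}\label{e:gradu}
|\nabla^Tu|\le\frac{3u}{2|x|}\qquad\text{on }T.
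\end{equation}
By the uniqueness in Theorem \ref{t:wang}, $T$ is invariant under $O(p+1)\times O(p+1)$. Up to exchanging the factors, its profile is a polar graph $r=r(\theta)$, $0\le\theta<\pi/4$, with $r'(0)=0$. Put $z=r'/r$. The area is proportional to $\int r^m\sin^p(2\theta)\sqrt{1+z^2}\,d\theta$, so the minimal surface equation is
\[
z'=q\,(1+z^2),\qquad q:=2p+1-2py,\qquad y:=z\cot2\theta.
\]
Letting $\theta\to0$ gives $q(0)=\frac{2p+1}{p+1}\in(1,\frac52)$. Moreover,
\[
y'\tan2\theta=(q-2y)+y\,(qy-2)\tan^22\theta.
\]
If $q=1$, then $y=1$ and $y'<0$, so $q'>0$. If $q=\frac52$, then $y=1-\frac3{4p}\in(\frac45,1)$ and $y'>0$, so $q'<0$. Hence $1\le q\le\frac52$ throughout.

On $T$, the function $u$ is a constant multiple of $r/\sqrt{1+z^2}$. So $(\log u)'=z(1-q)$, while the element of arclength is $r\sqrt{1+z^2}\,d\theta$. This proves \eqref{e:gradu}.

Let $f=u1_\Omega$, whose total variation is $\|Df\|=\int_{\partial^*\Omega}u+\int_\Omega|\nabla^Tu|$. Since $\Div_T(x/|x|)\ge2p/|x|$, we have $2p\int f/|x|\le\|Df\|$. With \eqref{e:gradu}, this gives
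\[
\int_{\partial^*\Omega}u\ge\Big(1-\frac3{4p}\Big)\|Df\|.
\]
Brendle's Sobolev inequality \cite{Bre} states that $\|Df\|\ge m\,\omega_m^{1/m}\|f\|_{L^{m/(m-1)}}$ for compactly supported functions on an $m$-dimensional minimal hypersurface. It extends to $BV$ functions by approximation. By H\"older's inequality, the right side is at least $m(\omega_m/\Hcal^m(\Omega))^{1/m}\int_\Omega u$. So \eqref{e:cheeger} holds with
\[
c=\Big(1-\frac3{4p}\Big)^{2p+1}\ge\exp\Big(-\frac{3(2p+1)}{4p-3}\Big)\ge e^{-27/13}.
\]
This proves Lemma \ref{l:cheeger}(ii). \qed

\end{document}
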